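\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bk}{\Bbbk}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\pD}{{}^p\mathsf{D}}
\newcommand{\SBim}{\mathsf{SBim}}
\newcommand{\Parity}{\mathsf{Parity}}
\newcommand{\Tilt}{\mathsf{Tilt}}
\newcommand{\Kb}{K^{\mathrm{b}}}
\newcommand{\ux}{{\underline{x}}}
\newcommand{\uy}{{\underline{y}}}
\newcommand{\uw}{{\underline{w}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\oH}{\overline{H}}
\newcommand{\simto}{\overset{\sim}{\to}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
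\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[A short proof of modular Koszul duality]{A short proof of modular Koszul duality for Soergel bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Makisumi's modular Koszul duality, which relates the homotopy categories of Soergel modules for a reflection faithful realization and for its dual. We write down the Bott--Samelson tilting objects explicitly, using tensor products of a two-term matrix factorization. The proof needs no monodromy action or wall-crossing functors on the homotopy category, no projective objects, and no singular Soergel bimodules. It applies to infinite Coxeter groups as well.
\end{abstract}

\maketitle

\section{Introduction}

The principal block $\cO_0$ of the BGG category of a complex semisimple Lie algebra is the module category of a finite-dimensional algebra. By theorems of Soergel and Beilinson--Ginzburg--Soergel \cite{Soe90,BGS}, this algebra has a Koszul grading and is isomorphic to its own Koszul dual. It can be built from the reflection representation of the Weyl group alone, and Soergel bimodules extend the construction to other Coxeter groups and other fields.

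Makisumi \cite{Mak} showed that the duality persists for all finite Coxeter groups. The purpose of this paper is to give a simpler proof of his main theorem, which we state precisely as Theorem~\ref{thm:main}.

\begin{thm}
Let $\fh$ be a realization of a Coxeter system over a field of characteristic different from $2$, with $\fh$ and $\fh^*$ reflection faithful. The bounded homotopy categories of Soergel modules for $\fh$ and for $\fh^*$ are related by an equivalence that exchanges Soergel modules and tilting objects.
\end{thm}

For the geometric representation of a finite Coxeter group, Koszul self-duality of the associated algebra follows from this equivalence and \cite{EW-hodge}, as explained in \cite[\S2.6]{Mak}.

\subsection{Mixed modular derived category}
Achar and Riche \cite{AR} proposed the homotopy category of parity complexes as a substitute for mixed sheaves in positive characteristic. Its counterpart for Soergel modules was developed in \cite{Mak-moment}, and a diagrammatic version in \cite{ARV}. It has a perverse t-structure whose heart is a graded highest weight category, and this is what gives a meaning to the word ``tilting'' above. We take this framework as given, as \cite{Mak} does. Apart from it, our only substantial input is Soergel's theory \cite{Soe07}.

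\subsection{Modular Koszul duality}
The proof in \cite{Mak} first constructs a monodromy action and wall-crossing functors $\xi_s$ on the homotopy category. This requires auxiliary categories of pseudo complexes, and explicit homotopies to show that $\xi_s$ is well defined. The proof then uses a projective cover and singular Soergel bimodules to show that a functor $\bV$ turns $\xi_s$ into tensor product with a dual Soergel bimodule.

We replace all of this by one object for each simple reflection,
\[
 K_s=\bigl(\,B_s\boxtimes R^\vee_s\ \rightleftarrows\ R\boxtimes B_s^\vee\,\bigr),
\]
which contains the Soergel bimodules $B_s$ and $B_s^\vee$ of both realizations. Tensor products of the $K_s$ reduce to complexes of Soergel modules. These complexes are filtered by Rouquier complexes in two ways, which shows that they are tilting. Their images under $\bV$ are dual Bott--Samelson modules by inspection. Since $K_s$ is used only to produce objects, no functoriality up to homotopy has to be checked.

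\subsection{Related work}
The closest work is \cite{Mak}, and we keep its outer strategy: apply a Soergel functor to tilting objects, prove that it is faithful, and count dimensions. This strategy comes from \cite{Soe90,BBM,BY}. The final identification of objects is close to that in \cite[\S5]{AR}, and Lemma~\ref{lem:criterion} adapts the usual argument that convolution preserves tilting objects.

The object $K_s$ is a form of the free-monodromic tilting object of \cite{AMRW1}, and tensoring with it is a chain-level form of $\xi_s$. That potentials add under tensor product is familiar from \cite{KR}. Curved complexes of Soergel bimodules appear in \cite{GH}, and Hogancamp and Makisumi have announced a curved approach to the monoidal duality, of which we know no written account. Lemma~\ref{lem:lift} combines a Nakayama argument of the kind used in \cite{AMRW1} with Eisenbud's proof that cohomology operators are natural \cite{Eis}.

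Koszul duality for Kac--Moody groups is proved in \cite{AMRW2}. Riche and Vay \cite{RV} extend it to the diagrammatic category of a general Coxeter group, under technical assumptions on the realization. Both papers rest on the free-monodromic convolution of \cite{AMRW1} and obtain a monoidal equivalence too, which we do not address.

\subsection{Contents}
We fix the background and state the theorem in \S\ref{sec:background}. Some formal consequences of the background are collected in \S\ref{sec:prelim}. The tilting objects are constructed in \S\ref{sec:tilting}, and the theorem is proved in \S\ref{sec:duality}.

\section{Background and main result}\label{sec:background}

\subsection{Background on Soergel (bi)modules}
Let $\bk$ be a field of characteristic different from $2$, and $(W,S)$ a Coxeter system with $S$ finite. Fix a realization $(\fh,\{\alpha_s^\vee\},\{\alpha_s\})$ over $\bk$ in the sense of \cite{EW-calculus}. Thus $\la\alpha_s^\vee,\alpha_s\ra=2$, and $s(\eta)=\eta-\la\eta,\alpha_s\ra\alpha_s^\vee$ for $\eta\in\fh$. We assume that $\fh$ and $\fh^*$ are \emph{reflection faithful}: on each of them $W$ acts faithfully, and the elements whose fixed space is a hyperplane are exactly the conjugates of elements of $S$.

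An \emph{expression} is a word $\uw=s_1\cdots s_k$ in $S$, and $w\in W$ denotes its product. A subset $I\subset\{1,\dots,k\}$ determines a subword $\uw_I$. Let $N(\ux,\uy)$ be the number of pairs $(I,J)$ such that $\ux_I$ and $\uy_J$ have the same product.

Let $R=\Sym(\fh^*)$ and $R^\vee=\Sym(\fh)$, both with generators in degree $2$, and let $\fm\subset R$ and $\fn\subset R^\vee$ be the augmentation ideals. The grading shift is $M\{n\}_i=M_{i+n}$, and $\HOM$ denotes the graded space of homomorphisms of all degrees. Put
\[
 B_s=R\otimes_{R^s}R\{1\},\qquad B_\uw=B_{s_1}\otimes_R\cdots\otimes_R B_{s_k}.
\]
The category $\SBim$ of Soergel bimodules consists of the direct summands of finite sums of shifts of the $B_\uw$. We use two results of Soergel \cite[Theorems~5.15 and~6.14]{Soe07}; see also \cite{Ric}.
\begin{itemize}
\item[(S1)] $\SBim$ is Krull--Schmidt, with pairwise non-isomorphic indecomposables $B_w\{n\}$ for $w\in W$, $n\in\Z$. If $\uw$ is reduced, then $B_\uw$ is the direct sum of $B_w$ and shifts of various $B_x$ with $x<w$.
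\item[(S2)] $\HOM(B_\ux,B_\uy)$ is graded free of rank $N(\ux,\uy)$, both as a left and as a right $R$-module.
\end{itemize}
The same holds for the bimodules $B^\vee_\uw$, $B^\vee_w$ over $R^\vee$ attached to $\fh^*$.

The categories $\Parity$ and $\Parity^\vee$ of \emph{Soergel modules} have as objects the Soergel bimodules over $R$ and over $R^\vee$, respectively, with graded morphism spaces
\begin{equation}\label{eq:homs}
 \bk\otimes_R\HOM(B,B')\qquad\text{and}\qquad \HOM(M,M')\otimes_{R^\vee}\bk .
\end{equation}
We write $\cE_\uw,\cE_w\in\Parity$ for the images of $B_\uw,B_w$, and similarly $\cE^\vee_\uw,\cE^\vee_w\in\Parity^\vee$. We put $\delta=\cE_e$. By the graded Nakayama lemma, (S1) holds in both categories.

\begin{rmk}
In \cite{Mak} these categories are realized inside categories of graded modules. For finite $W$, the morphism spaces are then identified with \eqref{eq:homs} by a result quoted from \cite[Proposition~1.13]{Ric}. We take \eqref{eq:homs} as the definition, following \cite{AMRW1,ARV}, so that result plays no part in our argument.
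\end{rmk}

\subsection{Background on the mixed modular derived category}
Let
\[
 \sD=\Kb\Parity,\qquad \sD^\vee=\Kb\Parity^\vee .
\]
These are the categories $D^{\mathrm{mix}}(U\backslash G/B,\bk)$ and $D^{\mathrm{mix}}(B^\vee\backslash G^\vee/U^\vee,\bk)$ of \cite{Mak}. The \emph{twist} is $\la1\ra=[1]\{-1\}$. Tensor product over $R$ gives a right action $*$ of $\Kb\SBim$ on $\sD$. For $s\in S$ there are bimodule maps of degree $1$
\[
 \pi\colon B_s\to R,\ \ f\otimes g\mapsto fg,\qquad
 \iota\colon R\to B_s,\ \ 1\mapsto\tfrac12(\alpha_s\otimes1+1\otimes\alpha_s).
\]
They define the \emph{Rouquier complexes}, with $B_s$ in cohomological degree $0$,
\[
 F_s=\bigl(B_s\xrightarrow{\pi}R\{1\}\bigr),\qquad F'_s=\bigl(R\{-1\}\xrightarrow{\iota}B_s\bigr).
\]
Put $F_\uw=F_{s_1}*\cdots*F_{s_k}$, and define $F'_\uw$ likewise. Let $\sD_{<w}\subset\sD$ be the triangulated subcategory generated by the $\cE_x\{n\}$ with $x<w$.

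We need the following facts about the standard and costandard objects $\Delta_w,\nabla_w\in\sD$. They are from \cite[\S\S3--5]{Mak-moment}; compare \cite{AR,ARV}. For (P1) see \cite{Rou} and \cite[\S5.7]{Mak-moment}. Fact (P4) is general highest weight theory, as in \cite[Appendix~A and Lemma~3.15]{AR}.
\begin{itemize}
\item[(P1)] $F_s$ and $F'_s$ are mutually inverse in $\Kb\SBim$. If $\uw$ is reduced, then $\Delta_w\cong\delta*F_\uw$ and $\nabla_w\cong\delta*F'_\uw$.
\item[(P2)] There are distinguished triangles
\begin{equation}\label{eq:support}
 \Delta_w\to\cE_w\to X\to,\qquad X'\to\cE_w\to\nabla_w\to,\qquad X,X'\in\sD_{<w}.
\end{equation}
We have $\Hom(\Delta_w,\sD_{<w})=0=\Hom(\sD_{<w},\nabla_w)$. The space $\Hom(\Delta_x,\nabla_y\la n\ra[m])$ is $\bk$ if $x=y$ and $m=n=0$, and is zero otherwise.
\item[(P3)] There is a \emph{perverse} t-structure on $\sD$. Under extensions, $\pD^{\le0}$ is generated by the $\Delta_w\la n\ra[m]$ with $m\ge0$, and $\pD^{\ge0}$ by the $\nabla_w\la n\ra[m]$ with $m\le0$. The heart is graded highest weight with standard objects $\Delta_w$ and costandard objects $\nabla_w$. In particular these objects are perverse, and $\delta=\Delta_e=\nabla_e$ is simple.
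\item[(P4)] A perverse object $X$ has a standard filtration if $\Hom(X,\nabla_w\la n\ra[1])=0$ for all $w,n$, and dually. The \emph{tilting} objects, which have both a standard and a costandard filtration, form a Krull--Schmidt category $\Tilt$ closed under summands. Its indecomposables are the $\cT_w\la n\ra$, where $\cT_w$ fits in triangles \eqref{eq:support} in place of $\cE_w$. The inclusion of $\Tilt$ extends to a triangulated equivalence $\Kb\Tilt\simto\sD$ commuting with $\la1\ra$.
\end{itemize}
The mirror images of these facts hold for $\Delta_w^\vee,\nabla_w^\vee,\cT_w^\vee\in\sD^\vee$.

\subsection{Statement}
For finite $W$, the following is \cite[Theorem~2.8]{Mak}.

\begin{thm}\label{thm:main}
There is a triangulated equivalence $\kappa\colon\sD\simto\sD^\vee$ such that $\kappa\circ[1]\cong[1]\circ\kappa$, $\kappa\circ\la1\ra\cong\{1\}\circ\kappa$, $\kappa\circ\{1\}\cong\la1\ra\circ\kappa$, and for all $w\in W$,
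\[
 \kappa(\Delta_w)\cong\Delta_w^\vee,\quad \kappa(\nabla_w)\cong\nabla_w^\vee,\quad
 \kappa(\cT_w)\cong\cE_w^\vee,\quad \kappa(\cE_w)\cong\cT_w^\vee .
\]
\end{thm}

\subsection{Structure of the proof}
By (P4), the point is to find an equivalence $\Tilt\simto\Parity^\vee$. We construct tilting complexes $\cT_\uw$ such that the graded morphism space from $\cT_\ux$ to $\cT_\uy$ has dimension $N(\ux,\uy)$. A functor $\bV$ sends $\cT_\uw$ to $B^\vee_\uw\otimes_{R^\vee}\bk$. We show that $\bV$ is faithful on these objects, and that the maps it produces come from bimodule maps. Comparison with (S2) then gives the equivalence.

\section{Preliminaries}\label{sec:prelim}

\subsection{Convolution with Rouquier complexes}
The definitions of $F_s$ and $F'_s$ give distinguished triangles, natural in $X\in\sD$:
\begin{equation}\label{eq:triangles}
 X\la-1\ra\to X*F_s\to X*B_s\to,\qquad X*B_s\to X*F'_s\to X\la1\ra\to .
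\end{equation}

\begin{lem}\label{lem:conv}
Let $w\in W$ and $s\in S$. In what follows the order of extensions is not specified.
\begin{enumerate}
\item $\Delta_w*B_s$ is an extension of $\Delta_{ws}$ and $\Delta_w\{\pm1\}$, and $\nabla_w*B_s$ is an extension of $\nabla_{ws}$ and $\nabla_w\{\mp1\}$. The upper signs occur if $ws>w$, the lower if $ws<w$.
\item If $ws>w$, then $\Delta_w*F_s\cong\Delta_{ws}$ and $\nabla_w*F'_s\cong\nabla_{ws}$. If $ws<w$, then $\Delta_w*F_s$ is an iterated extension of $\Delta_{ws}$, $\Delta_w\la-1\ra$, $\Delta_w\la1\ra[-1]$, and $\nabla_w*F'_s$ is one of $\nabla_{ws}$, $\nabla_w\la1\ra$, $\nabla_w\la-1\ra[1]$.
\end{enumerate}
\end{lem}

\begin{proof}
By (P1), $\Delta_{ws}$ is $\Delta_w*F_s$ if $ws>w$, and $\Delta_w*F'_s$ if $ws<w$. The corresponding triangle in \eqref{eq:triangles} gives (1). When $ws<w$, combining (1) with the first triangle gives (2). For $\nabla_w$, exchange $F_s$ and $F'_s$.
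\end{proof}

Let $\sD_\Delta$ be the class of iterated extensions of objects $\Delta_w\la n\ra[m]$ with $m\le0$. Let $\sD_\nabla$ be the class of iterated extensions of objects $\nabla_w\la n\ra[m]$ with $m\ge0$. By Lemma~\ref{lem:conv}(2) and (P3),
\begin{equation}\label{eq:stable}
 \sD_\Delta*F_s\subset\sD_\Delta\subset\pD^{\ge0},\qquad
 \sD_\nabla*F'_s\subset\sD_\nabla\subset\pD^{\le0}.
\end{equation}

\begin{lem}\label{lem:criterion}
Every object $T\in\sD_\Delta\cap\sD_\nabla$ is tilting. If in addition there is a distinguished triangle $\Delta_w\to T\to X\to$ with $X\in\sD_{<w}$, then $T$ is the direct sum of $\cT_w$ and twists of various $\cT_x$ with $x<w$.
\end{lem}

\begin{proof}
By \eqref{eq:stable}, $T$ is perverse. By (P2), $\Hom(T,\nabla_x\la n\ra[1])$ and $\Hom(\Delta_x\la n\ra,T[1])$ vanish, so $T$ is tilting by (P4).

By induction from \eqref{eq:support}, $\sD_{<w}$ is generated by the twists of the $\Delta_x$ with $x<w$, and also by the twists of the $\cT_x$ with $x<w$. So for $x\not<w$, the multiplicity $\dim\Hom(T,\nabla_x\la n\ra)$ of $\Delta_x\la n\ra$ in $T$ equals $\dim\Hom(\Delta_w,\nabla_x\la n\ra)$. This is $1$ for $(x,n)=(w,0)$ and $0$ otherwise, which gives the second claim.
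\end{proof}

The Euler form $\chi(X,Y)=\sum_{m,n}(-1)^m\dim\Hom(X,Y\la n\ra[m])$ is defined on the Grothendieck group of $\sD$ modulo twist. In that group, Lemma~\ref{lem:conv}(2) gives $[\Delta_w*F_s]=[\Delta_{ws}]$ and $[\nabla_w*F'_s]=[\nabla_{ws}]$ in all cases. Hence, for arbitrary expressions $\ux$ and $\uy$,
\begin{equation}\label{eq:euler}
 \chi(\delta*F_\ux,\delta*F'_\uy)=\chi(\Delta_x,\nabla_y)=
 \begin{cases}1&\text{if }x=y,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Grading convention}\label{ss:grading}
Let $B\in\SBim$, and let $V$ be a finite-dimensional graded vector space. We regard the bigraded space $B\boxtimes V=B\otimes_\bk V$ as the sequence of objects with $B\{i\}\otimes V_i$ in cohomological degree $i$. For example, $B\boxtimes\bk\{n\}=B\la n\ra$.

If $X$ and $Y$ are sums of such objects, a map of bidegree $(a,b)$ from $X$ to $Y$ is the same as a map of sequences
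\[
 X\to Y[b]\{a-b\}=Y\la b-a\ra[a].
\]
In particular a differential has bidegree $(1,1)$. Koszul signs are always taken with respect to the second degree.

\section{Bott--Samelson tilting objects}\label{sec:tilting}

\subsection{Idea}
The tilting object $\cT_s$ is the complex $R\{-1\}\xrightarrow{\iota}B_s\xrightarrow{\pi}R\{1\}$. Its differential squares to $\alpha_s$, which is zero in $\Parity$ but not in $\SBim$, so such complexes cannot be tensored together. However, the two outer terms form $R\boxtimes(B_s^\vee\otimes_{R^\vee}\bk)$. If we keep the whole bimodule $B_s^\vee$, the square of the differential becomes the difference of the left and right actions of a single element. Such differences telescope in a tensor product.

\subsection{Statement}

\begin{prop}\label{prop:tilting}
The complexes $\cT_\uw\in\sD$ defined in \S\ref{ss:construction} have the following properties.
\begin{enumerate}
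\item $\cT_\uw$ is tilting.
\item If $\uw$ is reduced, then $\cT_\uw$ is the direct sum of $\cT_w$ and twists of various $\cT_x$ with $x<w$.
\item $\Hom(\cT_\ux,\cT_\uy\la n\ra[m])=0$ for $m\ne0$, and $\sum_n\dim\Hom(\cT_\ux,\cT_\uy\la n\ra)=N(\ux,\uy)$.
\end{enumerate}
\end{prop}

\subsection{Construction of $\cT_\uw$}\label{ss:construction}
Let $R^\vee_s$ be $R^\vee$ with its right action twisted by $s$. Besides the analogues $\pi^\vee,\iota^\vee$ of $\pi,\iota$, there are $R^\vee$-bimodule maps of degree $1$
\[
 \pi'\colon B_s^\vee\to R_s^\vee,\ \ f\otimes g\mapsto f\,s(g),\qquad
 \iota'\colon R_s^\vee\to B_s^\vee,\ \ 1\mapsto\tfrac12(\alpha_s^\vee\otimes1-1\otimes\alpha_s^\vee).
\]
As a left or right module, $B_s^\vee$ is free on $1\otimes1$ together with either $\iota'(1)$ or $\iota^\vee(1)$. So we have exact sequences, split on each side,
\begin{gather}
 0\to R_s^\vee\{-1\}\xrightarrow{\iota'}B_s^\vee\xrightarrow{\pi^\vee}R^\vee\{1\}\to0,\label{eq:ses1}\\
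 0\to R^\vee\{-1\}\xrightarrow{\iota^\vee}B_s^\vee\xrightarrow{\pi'}R_s^\vee\{1\}\to0.\label{eq:ses2}
\end{gather}
Let the superscripts $l$ and $r$ denote left and right multiplication. For $\lambda\in\fh^*$ and $\eta\in\fh$,
\begin{equation}\label{eq:relations}
\begin{aligned}
 \pi\iota&=\alpha_s, &\qquad \la\alpha_s^\vee,\lambda\ra\,\iota\pi&=\lambda^l-s(\lambda)^r,\\
 \pi'\iota'&=(\alpha_s^\vee)^l, &\qquad \la\eta,\alpha_s\ra\,\iota'\pi'&=\eta^l-\eta^r.
\end{aligned}
\end{equation}
The identities on the left are immediate. In those on the right, both sides vanish when $\lambda$ or $\eta$ is $s$-invariant. For $\lambda=\alpha_s$ and $\eta=\alpha_s^\vee$, evaluate on $1\otimes1$.

Let $A=R\otimes R^\vee$, bigraded by the degrees of the two factors. If $B$ is a graded $R$-bimodule and $M$ a graded $R^\vee$-bimodule, then $B\boxtimes M=B\otimes_\bk M$ is a bigraded $A$-bimodule. Choose dual bases $(\lambda_j)$ of $\fh^*$ and $(\eta_j)$ of $\fh$, and let
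\[
 \Theta=\sum_j\lambda_j\otimes\eta_j\in A .
\]
This element is $W$-invariant. Define
\[
 K_s=(B_s\boxtimes R_s^\vee)\oplus(R\boxtimes B_s^\vee),\qquad
 d=\begin{bmatrix}0&\iota\boxtimes\pi'\\ \pi\boxtimes\iota'&0\end{bmatrix}.
\]
The map $d$ is an $A$-bimodule endomorphism of bidegree $(1,1)$.

\begin{lem}
On $K_s$ we have $d^2=\Theta^l-\Theta^r$.
\end{lem}

\begin{proof}
We use \eqref{eq:relations}. On $R\boxtimes B_s^\vee$, since $\alpha_s=\sum_j\la\eta_j,\alpha_s\ra\lambda_j$,
\[
 d^2=\alpha_s\boxtimes\iota'\pi'=\sum_j\lambda_j\boxtimes(\eta_j^l-\eta_j^r)=\Theta^l-\Theta^r .
\]
On $B_s\boxtimes R_s^\vee$, since $\alpha_s^\vee=\sum_j\la\alpha_s^\vee,\lambda_j\ra\eta_j$ and $\eta^l=s(\eta)^r$ on $R_s^\vee$,
\[
 d^2=\iota\pi\boxtimes(\alpha_s^\vee)^l=\sum_j\bigl(\lambda_j^l-s(\lambda_j)^r\bigr)\boxtimes\eta_j^l
 =\Theta^l-s(\Theta)^r=\Theta^l-\Theta^r.\qedhere
\]
\end{proof}

For $\uw=s_1\cdots s_k$, let $K_\uw=K_{s_1}\otimes_A\cdots\otimes_AK_{s_k}$, with $d$ given by the Leibniz rule. For the empty word this is $A$, with $d=0$. In $d^2$ the cross terms cancel and the remaining sum telescopes, so
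\begin{equation}\label{eq:curvature}
 d^2=\Theta^l-\Theta^r\quad\text{on }K_\uw .
\end{equation}
Expanding the tensor product gives
\[
 K_\uw=\bigoplus_{I\subset\{1,\dots,k\}}B_{\uw_I}\boxtimes M_{\uw,I},
\]
where $M_{\uw,I}$ is the tensor product over $R^\vee$ whose $i$th factor is $R^\vee_{s_i}$ for $i\in I$ and $B^\vee_{s_i}$ for $i\notin I$. Each $M_{\uw,I}$ is free of finite rank as a right module. The summand with $I=\varnothing$ is $R\boxtimes B_\uw^\vee$. Each component of $d$ adds one element to $I$ or removes one.

Using the convention of \S\ref{ss:grading}, we now set
\[
 \cT_\uw=\bigoplus_I B_{\uw_I}\boxtimes(M_{\uw,I}\otimes_{R^\vee}\bk),
\]
viewed as a sequence in $\Parity$ with the map induced by $d$. Applying $-\otimes_{R^\vee}\bk$ kills $\Theta^r$, and passing to $\Parity$ kills $\Theta^l$. So $\cT_\uw$ is a complex by \eqref{eq:curvature}.

\subsection{Proof of Proposition~\ref{prop:tilting}}
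By \eqref{eq:ses1}, $K_s$ has a $d$-stable submodule $L_s$ with
\[
 L_s\cong(B_s\boxtimes R_s^\vee)\oplus(R\boxtimes R_s^\vee\{-1\}),\qquad K_s/L_s\cong R\boxtimes R^\vee\{1\}.
\]
On $L_s$ the components of $d$ are $\pi\boxtimes1$ and $\iota\boxtimes(\alpha_s^\vee)^l$, and on the quotient $d=0$. Taking tensor products, we get a filtration of $K_\uw$ with one subquotient for each $I\subset\{1,\dots,k\}$. Its $i$th factor is $L_{s_i}$ for $i\in I$ and $K_{s_i}/L_{s_i}$ otherwise. The first step is the one with $I=\{1,\dots,k\}$. The filtration comes from filtrations of the $M_{\uw,J}$ that split as right modules, so it induces a termwise split filtration of the complex $\cT_\uw$.

In a subquotient, every $R^\vee$-bimodule factor is a shift of $R^\vee$ or of some $R^\vee_s$. An element of $\fh$ acting on any factor can therefore be moved to the far right, where it is killed by $-\otimes_{R^\vee}\bk$. So the components $\iota\boxtimes(\alpha_s^\vee)^l$ disappear. What remains of $L_s$ is $F_s$, and what remains of $K_s/L_s$ is $R\la1\ra$. Thus
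\begin{equation}\label{eq:filt1}
 \cT_\uw\text{ is an iterated extension of the }\delta*F_{\uw_I}\la k-|I|\ra,\text{ one for each }I.
\end{equation}

Similarly, by \eqref{eq:ses2}, $K_s$ has a submodule $R\boxtimes R^\vee\{-1\}$ on which $d=0$. The quotient is $(B_s\boxtimes R_s^\vee)\oplus(R\boxtimes R_s^\vee\{1\})$, where $d$ has components $\pi\boxtimes(\alpha_s^\vee)^l$ and $\iota\boxtimes1$. These two pieces reduce to $R\la-1\ra$ and $F'_s$, so
\begin{equation}\label{eq:filt2}
 \cT_\uw\text{ is an iterated extension of the }\delta*F'_{\uw_I}\la |I|-k\ra,\text{ one for each }I.
\end{equation}

By \eqref{eq:stable}, \eqref{eq:filt1} and \eqref{eq:filt2}, we have $\cT_\uw\in\sD_\Delta\cap\sD_\nabla$. So (1) follows from Lemma~\ref{lem:criterion}.

Suppose that $\uw$ is reduced. The first step in \eqref{eq:filt1} is then $\Delta_w$. By Lemma~\ref{lem:conv}(2), the other steps are built from shifts and twists of objects $\Delta_x$, with $x$ the product of a proper subword of $\uw$. They therefore lie in $\sD_{<w}$, and (2) follows from Lemma~\ref{lem:criterion}.

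The vanishing in (3) follows from (1) and (P2). The sum in (3) is then $\chi(\cT_\ux,\cT_\uy)$, which is $N(\ux,\uy)$ by \eqref{eq:filt1}, \eqref{eq:filt2} and \eqref{eq:euler}.\qed

\section{Koszul duality}\label{sec:duality}

\subsection{The functor $\bV$}
For $B\in\SBim$, consider the right $R$-module $E=\bk\otimes_RB$, and let $\epsilon(B)$ be the image of $\{e\in E\mid e\fm=0\}$ in $E/E\fm$. This defines an additive functor from $\Parity$ to graded vector spaces, commuting with shifts. We have
\begin{equation}\label{eq:epsilon}
 \epsilon(R)=\bk,\qquad \epsilon(B\otimes_RB_s)=0 .
\end{equation}
For the second equality, note that an element of $E\otimes_{R^s}R$ is uniquely of the form $e_0\otimes1+e_1\otimes\alpha_s$. If it is killed by $\alpha_s$, then $e_0=0$, so it is a multiple of $\alpha_s$.

For $X\in\sD$, apply $\epsilon$ termwise and define a graded vector space $\bV(X)$ by
\[
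 \bV(X)_i=H^i(\epsilon X)_{-i}.
\]
The functor $\bV$ is cohomological, and $\bV\circ\la1\ra=\{1\}\circ\bV$. By \eqref{eq:epsilon}, only the summand $I=\varnothing$ of $\cT_\uw$ survives $\epsilon$, and $\epsilon(d)=0$. Hence
\begin{equation}\label{eq:VT}
 \bV(\cT_\uw)=B^\vee_\uw\otimes_{R^\vee}\bk .
\end{equation}

By \eqref{eq:triangles} and \eqref{eq:epsilon}, there are isomorphisms, natural in $X$,
\begin{equation}\label{eq:VF}
 \bV(X*F_s)\cong\bV(X)\{-1\},\qquad \bV(X*F'_s)\cong\bV(X)\{1\}.
\end{equation}
Now $\bV(\delta)=\bk$, and $\bV(\delta[m])=0$ for $m\neq0$. By (P1) and \eqref{eq:VF}, $\bV$ kills $\Delta_w[m]$ and $\nabla_w[m]$ for $m\ne0$. By (P3), it kills $\pD^{\le-1}$ and $\pD^{\ge1}$. In particular it is exact on perverse objects.

\begin{lem}\label{lem:faithful}
The functor $\bV$ is faithful on $\Tilt$.
\end{lem}

\begin{proof}
Let $\varphi\colon T\to T'$ be a nonzero morphism of tilting objects. In a costandard filtration of $T$, take the first step on which $\varphi$ does not vanish. The restriction of $\varphi$ to it is a surjection onto some $\nabla_w\la n\ra$, followed by a nonzero map $\psi\colon\nabla_w\la n\ra\to T'$. Since $\bV$ is exact, it suffices to show that $\bV(\psi)\ne0$. After twisting we may assume that $n=0$.

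Let $s_1\cdots s_k$ be a reduced expression for $w$, and apply the autoequivalence $-*F_{s_k}*\cdots*F_{s_1}$. By (P1) and \eqref{eq:stable}, it takes $\psi$ to a nonzero map $\psi'\colon\delta\to Z$ with $Z\in\pD^{\ge0}$. By \eqref{eq:VF}, it suffices to show that $\bV(\psi')\neq0$. The induced map $\delta\to{}^pH^0(Z)$ is nonzero, hence injective because $\delta$ is simple. So the cone $C$ of $\psi'$ lies in $\pD^{\ge0}$. Then $\bV(C[-1])=0$, and $\bV(\psi')$ is injective on $\bV(\delta)=\bk$.
\end{proof}

\begin{lem}\label{lem:lift}
For every morphism $\varphi\colon\cT_\ux\to\cT_\uy\la n\ra$, the map $\bV(\varphi)$ is induced, through \eqref{eq:VT}, by an $R^\vee$-bimodule map $B^\vee_\ux\to B^\vee_\uy\{n\}$.
\end{lem}

\begin{proof}
Consider the following bigraded space of maps $K_\ux\to K_\uy$:
\[
 H=\bigoplus_{I,J}\HOM(B_{\ux_I},B_{\uy_J})\otimes_\bk\HOM_{\text{right }R^\vee}(M_{\ux,I},M_{\uy,J}).
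\]
Its elements are $R$-linear on both sides and $R^\vee$-linear on the right. By (S2), $H$ is free of finite rank over $R\otimes R^\vee$, with $R$ acting on the left and $R^\vee$ on the right. For $f$ of bidegree $(a,b)$, put $Df=df-(-1)^bfd$. The operator $D$ is linear over $R\otimes R^\vee$. Since $f$ commutes with $\Theta^r$ and the $\lambda_j^l$, equation \eqref{eq:curvature} gives
\begin{equation}\label{eq:D2}
 D^2f=\sum_j\lambda_j\,[\eta_j^l,f].
\end{equation}
So $\oH=H/\fm H$ is a complex of free $R^\vee$-modules. Its reduction $H_0=\oH/\oH\fn$ is the Hom complex from $\cT_\ux$ to $\cT_\uy$. By \S\ref{ss:grading}, the cohomology of $H_0$ in bidegree $(a,b)$ is $\Hom(\cT_\ux,\cT_\uy\la b-a\ra[a])$. By Proposition~\ref{prop:tilting}(3), this vanishes for $a\neq0$.

\emph{Step 1: $\varphi$ lifts to a cocycle in $\oH$.}
Represent $\varphi$ by a cocycle of bidegree $(0,n)$ in $H_0$, and lift it to $f\in\oH$ of the same bidegree. Then $Df\in\oH\fn^k$ for $k=1$. Whenever this holds for some $k\ge1$, the class of $Df$ in
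\[
 \oH\fn^k/\oH\fn^{k+1}=H_0\otimes\Sym^k(\fh)
\]
is a cocycle of first degree $1$, hence a coboundary. Correcting $f$ by an element of $\oH\fn^k$ of bidegree $(0,n)$, we arrange that $Df\in\oH\fn^{k+1}$. For large $k$, the space $\oH\fn^k$ is zero in second degree $n+1$. So after finitely many corrections $Df=0$.

\emph{Step 2: $\epsilon$ sends the lift to a bimodule map.}
Lift this cocycle to an element of $H$ of bidegree $(0,n)$, again called $f$, and write $Df=\sum_j\lambda_jg_j$ with $g_j\in H$. Applying $D$ and using \eqref{eq:D2}, we get $\sum_j\lambda_j([\eta_j^l,f]-Dg_j)=0$. Since $H$ is free over $R$, it follows that
\[
 [\eta_j^l,f]\equiv Dg_j\pmod{\fm H}\qquad\text{for every }j.
\]
Now apply the functor $\epsilon$ to the first tensor factors. This operation respects composition, kills $\fm H$ and $d$, and by \eqref{eq:epsilon} takes $H$ to right $R^\vee$-linear maps $B^\vee_\ux\to B^\vee_\uy$. We obtain $[\eta_j^l,\epsilon(f)]=0$ for all $j$. So $\epsilon(f)$ is a bimodule map of degree $n$, and its reduction modulo $\fn$ is $\bV(\varphi)$.
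\end{proof}

\subsection{Proof of the main result}

\begin{prop}\label{prop:nu}
There is an additive equivalence $\nu\colon\Tilt\simto\Parity^\vee$ such that $\nu\circ\la1\ra\cong\{1\}\circ\nu$ and $\nu(\cT_w)\cong\cE^\vee_w$ for all $w$.
\end{prop}

\begin{proof}
For expressions $\ux$ and $\uy$, we have graded maps
\begin{align*}
 \bV\colon&\ \bigoplus_n\Hom(\cT_\ux,\cT_\uy\la n\ra)\to\HOM_\bk(B^\vee_\ux\otimes_{R^\vee}\bk,\,B^\vee_\uy\otimes_{R^\vee}\bk),\\
 \rho\colon&\ \HOM(B^\vee_\ux,B^\vee_\uy)\otimes_{R^\vee}\bk\to\HOM_\bk(B^\vee_\ux\otimes_{R^\vee}\bk,\,B^\vee_\uy\otimes_{R^\vee}\bk),
\end{align*}
where $\rho$ is the natural map. Both sources have dimension $N(\ux,\uy)$, by Proposition~\ref{prop:tilting}(3) and (S2). The map $\bV$ is injective by Lemma~\ref{lem:faithful}, and its image lies in that of $\rho$ by Lemma~\ref{lem:lift}. Hence $\rho$ is injective and the two images agree.

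The isomorphisms $\rho^{-1}\bV$ respect composition and degrees. They define an equivalence from the full subcategory of objects $\cT_\uw\la n\ra$ to the full subcategory of objects $\cE^\vee_\uw\{n\}$, compatible with the two shifts. Pass to direct sums and summands. By Proposition~\ref{prop:tilting}(2) and (S1), the result is an equivalence $\nu\colon\Tilt\simto\Parity^\vee$. Comparing the two decompositions for a reduced expression $\uw$ gives $\nu(\cT_w)\cong\cE_w^\vee$, by induction on $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Using (P4), define $\kappa$ to be the composition
\[
 \sD\simto\Kb\Tilt\xrightarrow{\ \Kb\nu\ }\Kb\Parity^\vee=\sD^\vee .
\]
It is a triangulated equivalence with $\kappa\circ\la1\ra\cong\{1\}\circ\kappa$ and $\kappa(\cT_w)\cong\cE_w^\vee$. Since $\{1\}=[1]\la-1\ra$, we also have $\kappa\circ\{1\}\cong\la1\ra\circ\kappa$.

The category $\sD_{<w}$ is generated by the twists of the $\cT_x$ with $x<w$, so $\kappa$ identifies it with $\sD^\vee_{<w}$. Applying $\kappa$ to the first triangle \eqref{eq:support} for $\cT_w$, we get a triangle
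\[
 \kappa(\Delta_w)\to\cE^\vee_w\to Y\to,\qquad Y\in\sD^\vee_{<w},\quad\Hom(\kappa(\Delta_w),\sD^\vee_{<w})=0 .
\]
These conditions determine the triangle up to isomorphism \cite[Proposition~1.1.9]{BBD}. By (P2) they also hold with $\Delta_w^\vee$ as first term, so $\kappa(\Delta_w)\cong\Delta_w^\vee$. The second triangle gives $\kappa(\nabla_w)\cong\nabla_w^\vee$ in the same way.

Finally, let $\uw$ be a reduced expression for $w$. By Lemma~\ref{lem:conv}(1), $\cE_\uw$ is an iterated extension of objects $\Delta_x\{n\}$, and also of objects $\nabla_x\{n\}$. So $\kappa(\cE_\uw)$ is an iterated extension of objects $\Delta^\vee_x\la n\ra$, and also of objects $\nabla^\vee_x\la n\ra$; that is, it is tilting. Its summand $\kappa(\cE_w)$ is therefore an indecomposable tilting object. By \eqref{eq:support}, it receives a map from $\Delta_w^\vee$ with cone in $\sD^\vee_{<w}$. Lemma~\ref{lem:criterion}, applied in $\sD^\vee$, now gives $\kappa(\cE_w)\cong\cT_w^\vee$.
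\end{proof}

\begin{thebibliography}{AMRW2}

\bibitem[AMRW1]{AMRW1} P.~Achar, S.~Makisumi, S.~Riche, and G.~Williamson, \emph{Free-monodromic mixed tilting sheaves on flag varieties}, arXiv:1703.05843.

\bibitem[AMRW2]{AMRW2} P.~Achar, S.~Makisumi, S.~Riche, and G.~Williamson, \emph{Koszul duality for Kac--Moody groups and characters of tilting modules}, J. Amer. Math. Soc. \textbf{32} (2019), 261--310.

\bibitem[AR]{AR} P.~Achar and S.~Riche, \emph{Modular perverse sheaves on flag varieties II: Koszul duality and formality}, Duke Math. J. \textbf{165} (2016), 161--215.

\bibitem[ARV]{ARV} P.~Achar, S.~Riche, and C.~Vay, \emph{Mixed perverse sheaves on flag varieties for Coxeter groups}, Canad. J. Math. \textbf{72} (2020), 1--55.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BBM]{BBM} A.~Beilinson, R.~Bezrukavnikov, and I.~Mirkovi\'c, \emph{Tilting exercises}, Mosc. Math. J. \textbf{4} (2004), 547--557.

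\bibitem[BGS]{BGS} A.~Beilinson, V.~Ginzburg, and W.~Soergel, \emph{Koszul duality patterns in representation theory}, J. Amer. Math. Soc. \textbf{9} (1996), 473--527.

\bibitem[BY]{BY} R.~Bezrukavnikov and Z.~Yun, \emph{On Koszul duality for Kac--Moody groups}, Represent. Theory \textbf{17} (2013), 1--98.

\bibitem[Eis]{Eis} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem[EW1]{EW-hodge} B.~Elias and G.~Williamson, \emph{The Hodge theory of Soergel bimodules}, Ann. of Math. \textbf{180} (2014), 1089--1136.

\bibitem[EW2]{EW-calculus} B.~Elias and G.~Williamson, \emph{Soergel calculus}, Represent. Theory \textbf{20} (2016), 295--374.

\bibitem[GH]{GH} E.~Gorsky and M.~Hogancamp, \emph{Hilbert schemes and $y$-ification of Khovanov--Rozansky homology}, Geom. Topol. \textbf{26} (2022), 587--678.

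\bibitem[KR]{KR} M.~Khovanov and L.~Rozansky, \emph{Matrix factorizations and link homology}, Fund. Math. \textbf{199} (2008), 1--91.

\bibitem[Mak1]{Mak-moment} S.~Makisumi, \emph{Mixed modular perverse sheaves on moment graphs}, arXiv:1703.01571.

\bibitem[Mak2]{Mak} S.~Makisumi, \emph{Modular Koszul duality for Soergel bimodules}, arXiv:1703.01576.

\bibitem[Ric]{Ric} S.~Riche, \emph{La th\'eorie de Hodge des bimodules de Soergel (d'apr\`es Soergel et Elias--Williamson)}, S\'eminaire Bourbaki, Exp.~1139, Ast\'erisque \textbf{414} (2019).

\bibitem[RV]{RV} S.~Riche and C.~Vay, \emph{Koszul duality for Coxeter groups}, Ann. Represent. Theory \textbf{1} (2024), 335--374.

\bibitem[Rou]{Rou} R.~Rouquier, \emph{Categorification of $\mathfrak{sl}_2$ and braid groups}, Contemp. Math. \textbf{406} (2006), 137--167.

\bibitem[Soe1]{Soe90} W.~Soergel, \emph{Kategorie $\mathcal{O}$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc. \textbf{3} (1990), 421--445.

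\bibitem[Soe2]{Soe07} W.~Soergel, \emph{Kazhdan--Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen}, J. Inst. Math. Jussieu \textbf{6} (2007), 501--525.

\end{thebibliography}

\end{document}
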